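\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}

\newcommand{\CP}{\mathbb{CP}^{2}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pa}{\partial}

\begin{document}

\title{On simplified trisections of genus three and the Farey graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simplified trisection is a map from a $4$--manifold to the plane whose critical values form nested circles and triangles.
Hayano described these maps in terms of mapping class groups, and solved the resulting conditions in genus $2$.
We treat genus $3$ with three triangles, and show that a $4$--manifold with a simplified $(3,0)$--trisection is diffeomorphic to a connected sum of copies of $\CP$ and $\CPb$.
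In particular, no exotic $\CP\sharp 2\CPb$ has a simplified trisection of genus $3$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{trisection}, introduced by Gay and Kirby \cite{GK}, cuts a closed $4$--manifold into three $1$--handlebodies meeting along a surface.
Trisections of genus at most $2$ are classified \cite{MZ}, as are $(g,k)$--trisections with $k\geq g-1$ \cite{MSZ}.
For genus $3$, Meier \cite{Meier} conjectured a list of all the manifolds that occur; see also \cite[Problem 1.9]{LM}.
A manifold with a $(3,0)$--trisection is simply connected with $b_2=3$, and the conjecture predicts that it is a connected sum of copies of $\CP$ and $\CPb$.
There are candidates for counterexamples, since $\CP\sharp 2\CPb$ has infinitely many smooth structures \cite{AP}.
Aranda and Zupan \cite{AZ}, extending \cite{AM}, proved the conjecture for trisections which are weakly reducible or contain a dependent triple.

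Baykur and Saeki \cite{BS1} showed that every $4$--manifold has a \emph{simplified} trisection, and asked in \cite{BS2} which manifolds have one of genus $3$.
Hayano \cite[Theorem 3.4]{H} gave necessary and sufficient conditions for curves to be the vanishing cycles of a simplified trisection.
In genus $2$ the conditions concern curves in a torus.
He solved them by linear algebra and so classified the total spaces \cite[Theorem 3.9]{H}; Asano \cite{As} studied these solutions further.
In genus $3$ the conditions involve curves in a genus--$2$ surface, which homology no longer determines.

In this paper we classify the $4$--manifolds admitting simplified $(3,0)$--trisections (Theorem~\ref{T:main}).
They are exactly the connected sums of three copies of $\CP$ and $\CPb$.
This settles the $(3,0)$ case of the question of Baykur and Saeki, and proves Meier's conjecture for these trisections.
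Since $g=3+3k$ when the Euler characteristic is $5$, an exotic $\CP\sharp 2\CPb$ has no simplified trisection of genus less than $6$.
We do not treat $(3,1)$--trisections or trisections that are not simplified, and we classify the manifolds rather than the trisections.

We first regard the innermost triangle as a knot with one crossing, and the outermost one as a periodic path of length $3$ in the Farey graph (Section~\ref{S:description}).
When the knot meets a vanishing cycle of the middle triangle once, these two triangles merge into a quadrilateral, and we treat this case in Section~\ref{S:quad}.
In Section~\ref{S:mono} we show that the remaining configurations can be simplified, or leave no room for a path of length $3$, except for one family which we identify directly.

\section{Preliminaries}

Manifolds are smooth, compact and oriented.
We call a closed $4$--manifold \emph{standard} if it is a connected sum of copies of $\CP$, $\CPb$ and $S^2\times S^2$.
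Two curves in a surface are \emph{dual} if they meet in one point.
The Dehn twist $t_c$ acts on homology by $x\mapsto x+(x\cdot c)c$.

\subsection{Sequences of handlebodies}\label{S:seq}

A \emph{figure-eight} is a knot $K\subset F\times I$ whose projection to the surface $F$ has one crossing, with the blackboard framing.
A neighborhood of the projection is a pair of pants, with boundary curves $\delta_1,\delta_3$ parallel to the lobes and $\delta_2$ outside.
Surgery on $K$ returns $F\times I$, and changes the identification of its ends by
\[
\mu_K=(t_{\delta_1}^2t_{\delta_3}^2t_{\delta_2}^{-1})^{\pm1};
\]
see \cite[Lemma 3.6]{H} and \cite{Ni}.
On homology this is $t_K^{\pm1}$, where $[K]=[\delta_1]-[\delta_3]$.
If a lobe is trivial, $K$ is a simple closed curve with framing $\pm1$, and we call it \emph{embedded}.
If $F$ is a torus, then $[K]=cu$ for a slope $u$ and $c\in\{0,1,2\}$, and $\mu_K=t_u^{\pm c^2}$.
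If $a,b,c$ are pairwise dual, then $c$ becomes a figure-eight when the pair $(a,b)$ is destabilized.

Consider a cyclic sequence of handlebodies with common boundary $\Sigma$, each obtained from the previous one by integral surgery on a knot.
Gluing the traces of the surgeries and adding $\Sigma\times D^2$ gives a closed $4$--manifold (compare \cite{IN}).
By \cite{LP}, it depends only on the framed link formed by the knots in any one of the handlebodies.
An \emph{ordinary step} is a surgery on a core, which replaces a meridian by a dual curve.
A \emph{twist step} is a surgery on a figure-eight in a collar of $\Sigma$.
Twist steps commute with ordinary ones.

We use two known results.
First, a nonempty sequence of ordinary steps between solid tori gives a standard manifold \cite[Theorem 5.1]{IKLM}.
Second, a knot in a solid torus with a nontrivial solid torus surgery is an unknot in a ball, or a $0$-- or $1$--bridge braid \cite{Ga,GL}.
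A $1$--bridge braid on three strands has odd permutation, so it is not a knot.
Hence:
\begin{enumerate}
\item[(G)] An integral solid torus surgery on a knot of winding number at most $3$ in a solid torus is a twist step along an embedded figure-eight.
It is a $\pm1$--surgery on an unknot in a ball if the winding number is $0$, and an ordinary step if it is $1$.
\end{enumerate}

\subsection{Paths in the Farey graph}

A \emph{path} is a bi-infinite sequence $(v_i)$ of slopes in a torus in which consecutive terms are dual.
For $\nu\in SL_2(\Z)$, it is a \emph{$\nu$--path of length $r$} if $v_{i+r}=\nu v_i$.
The \emph{index} of $v_i$ is
\[
k_i=(v_{i-1}\cdot v_{i+1})(v_{i-1}\cdot v_i)(v_i\cdot v_{i+1}).
\]
Thus $\infty$ has index $b-a$ between integers $a$ and $b$, and reversing a path negates its indices.
A vertex of index $\varepsilon=\pm1$ can be deleted, subtracting $\varepsilon$ from the neighboring indices.
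Likewise $(a,0,b)$ can be contracted to $(a+b)$.

A path is \emph{reduced} if all $|k_i|\geq2$.
Its \emph{inner vertices} at $v_i$ are the $|k_i|-1$ slopes dual to $v_i$ between $v_{i-1}$ and $v_{i+1}$.
Its \emph{rungs} are the edges from $v_i$ to these vertices, and the edges $v_iv_{i+1}$ with $k_ik_{i+1}<0$.
The following facts are classical in substance; compare \cite{HT,BHS}.

\begin{lemma}\label{T:rungs}
\begin{enumerate}
\item If $\nu=\pm t_u^b$ with $b\neq0$, every $\nu$--path contains a slope dual to $u$.
If $|b|\geq4$, every $\nu$--path of length $3$ contains $u$.
\item Let $(v_i)$ be a reduced $\nu$--path.
Every $\nu$--path contains an end of each rung, and one of length $3$ contains each $v_i$ with $|k_i|\geq6$.
\item There is no $\nu$--path of length $3$ if $(k_i)$ changes sign at least four times in a period.
The same holds if $(v_i)$ has length at least $4$ and $(k_i)$ contains no string $\pm(2,3,\ldots,3,2)$, including $\pm(2,2)$.
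\end{enumerate}
\end{lemma}

\begin{proof}
Every edge separates the Farey graph, so in (1) a path avoiding $u$ contains all slopes dual to $u$.

The fans of triangles at the $v_i$ form a $\nu$--invariant strip whose interior edges are the rungs.
Unless we are in case (1), each rung separates the two fixed points of $\nu$.
This proves the first part of (2).
Inner vertices are not among the $v_i$.
Two vertices $v_i,v_j$ share an inner vertex only if $k_i,\ldots,k_j$ have the same sign and the intermediate indices are $\pm2$; it is then the last at $v_i$ and the first at $v_j$.
So the inner vertices at $v_i$ lie in at least $|k_i|-2$ orbits of $\nu$, which completes (2).

For (3), we find four rungs with pairwise disjoint translates.
In the first case take one rung to an inner vertex from each run of constant sign.
In the second, the hypothesis allows us to assign distinct inner vertices to all the $v_i$.
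\end{proof}

\begin{lemma}\label{T:twotwists}
Let $u\neq w$ be slopes, let $\nu=\pm t_u^at_w^b$, and let $(z_l)$ be a $\nu$--path of length $3$.
\begin{enumerate}
\item If $|a|,|b|\in\{1,4\}$ or $|a|=|b|=2$, some $z_l$ meets $u$ or $w$ at most once.
\item If $a=-b$ and $|a|\geq2$, some $z_l$ equals $u$ or $w$, and $|u\cdot w|\leq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose not.
Let $p$ be the minimum of all $\sqrt{|a|}\,|z_l\cdot u|$ and $\sqrt{|b|}\,|z_l\cdot w|$.
Reversing the path if necessary, assume $p=\sqrt{|b|}\,|z\cdot w|$ with $z=z_0$.
Put $z'=t_w^bz$, $q=\sqrt{|a|}\,|z\cdot u|$ and $q'=\sqrt{|a|}\,|z'\cdot u|$.
Then $q,q'\geq p$, and $|q\pm q'|=pd$ for one sign, where $d=\sqrt{|ab|}\,|u\cdot w|$.

Take $u=\infty$.
Consecutive $z_l$ differ by at most $1/6$, while $|z_3-z'|=|a|$ and $|z-z'|=|a|p^2/qq'$.
Hence $qq'\leq2p^2$.

If $|q-q'|=pd$, this forces $d=1$ and $\min(q,q')=p$.
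Then $z$ or $z'$ meets the dual slopes $u,w$ equally often, hence once.
If $q+q'=pd$, then $d$ is $2$ or $3$.
For $d=2$ we get $q=p$, so $z$ is proportional to $\sqrt{|a|}\,u\pm\sqrt{|b|}\,w$, and this slope meets $u$ or $w$ once.
For $d=3$ we have $|a|=1$ and equality throughout, so $\{q,q'\}=\{p,2p\}$.
But three differences equal to $1/6$ force $\{q,q'\}=\{2,3\}$.

(2) Follow a shortest path from $w$ to $u$, with interior indices $c_1,\ldots,c_r$, by the image of its reverse under $t_u^a$.
This generates a reduced $\nu$--path with indices
\[
(c_1,\ldots,c_r,\pm a,-c_r,\ldots,-c_1,\mp a).
\]
If $r=0$, the edge $uw$ is a rung.
Otherwise there are $|a|$ rungs at each of $u$ and $w$, and their other ends lie in $2|a|\geq4$ orbits.
Either way $(z_l)$ contains $u$ or $w$, say $u$.

It then joins $u$ to $t_w^au$ in three steps.
Suppose $|u\cdot w|\geq2$, and take $w=\infty$ and $0<u<1$.
The three steps cannot pass through $\infty$, so they pass through $|a|$ integers.
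Thus $|a|=2$ and $u$ is dual to both $0$ and $1$, that is, $u=1/2$.
\end{proof}

\subsection{Curves in a genus--$2$ surface}\label{S:arcs}

From now on $F$ has genus $2$, and $S$ is its hyperelliptic quotient, a sphere with marked points $1,\ldots,6$.
We identify nonseparating curves in $F$ with arcs in $S$.
Two arcs are dual when they have disjoint interiors and exactly one common endpoint.
The twist $t_u$ covers the half twist along the arc $u$.
For a separating curve $s$, the twist $t_s$ covers the square of the twist along its image $\bar s$.

Place the marked points on a circle, and let $e_i\in H_1(F)$ lie over the arc from $i$ to $i+1$.
We have $e_i\cdot e_{i+1}=1$ and $e_1+e_3+e_5=e_2+e_4+e_6=0$.
Coordinates of classes refer to the basis $e_1,\ldots,e_4$.

An essential arc in a four-holed sphere has a slope; a loop has the slope of the arc it encloses.
Disjoint arcs of slopes $p/q$ and $p'/q'$ satisfy $|pq'-p'q|\leq1$, unless they join the same two distinct holes.
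In that case $|pq'-p'q|$ is $0$ or $2$.

\section{Description of simplified $(3,0)$--trisections via paths}\label{S:description}

Our goal is the following theorem.

\begin{theorem}\label{T:main}
A closed $4$--manifold $X$ admits a simplified $(3,0)$--trisection if and only if it is diffeomorphic to $\sharp^a\CP\,\sharp^b\,\CPb$ with $a+b=3$.
\end{theorem}

The if part is in \cite{BS2}.
Since $(S^2\times S^2)\sharp\CP\cong2\CP\sharp\CPb$, it remains to prove that $X$ is standard.

For a nonseparating curve $x\subset F$, let $C_x$ be the compression body it defines and $F_x$ its inner torus.
For a slope $z$ in $F_x$, let $V_z$ be the solid torus with meridian $z$, and put $H(x,z)=C_x\cup V_z$.
If $x,x'$ are dual, then $C_x\cup_FC_{x'}$ is a product.
The resulting \emph{transport} $F_x\to F_{x'}$ is given on homology by
\begin{equation}\label{E:transport}
z\longmapsto z-(z\cdot x')(x\cdot x')\,x .
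\end{equation}

The indefinite critical values of a simplified $(3,0)$--trisection form three nested triangles.
Let $F$ be the fiber between the first two.
By \cite[Theorem 3.4 and Lemma 3.6]{H}, the trisection gives the following data, and all such data occur:
\begin{itemize}
\item a figure-eight $K\subset F\times I$, with $\mu=\mu_K$;
\item curves $x_n\subset F$ $(n\in\Z)$ such that $x_n,x_{n+1}$ are dual and $x_{n+3}=\mu x_n$;
\item a $\nu$--path $(z_l)$ of length $3$, where the tori $F_{x_n}$ are identified by transport and $\nu$ is induced by $\mu\colon F_{x_n}\to F_{x_{n+3}}$.
\end{itemize}
We call this a \emph{diagram}.
A \emph{quadrilateral} consists of curves $y_n=y_{n+4}$, consecutive ones being dual, and a $\nu$--path of length $3$, where $\nu$ is induced by the identity $F_{y_0}\to F_{y_4}$.
It describes a map with a four-cusped circle inside a triangle.

Sweep the base by arcs from a regular value to the boundary.
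The preimages form a sequence of handlebodies, with a surgery at each cusp and a single twist step for the first triangle (compare \cite{GK,Be}).
We use two positions of the regular value.

If its fiber is $F$, the sequence passes from $H(x_n,z_l)$ to $H(x_{n+3},z_{l+3})$ by surgery on $K$.
It returns by six ordinary steps, each lowering $n$ or $l$, in any order.
A quadrilateral gives seven ordinary steps.

If its fiber is a torus, the sequence consists of solid tori, except for one term
\[
N=V_{z_l}\cup M,\qquad M=C_{x_n}\cup_FC_{x_{n+2}}.
\]
The manifold $M$ contains \emph{two knots}, namely $x_{n+1}$ with the surface framing, and $K$.
Surgery on either gives $T^2\times I$, and turns $N$ into $V_{z_l}$ or $V_{z_{l+3}}$.
Three ordinary steps along the path close the sequence.
For a quadrilateral, $M=C_{y_n}\cup C_{y_{n+2}}$ and the two knots are $y_{n\pm1}$.
We may choose $n$ and $l$ freely, and attach $V_{z_l}$ to either end of $M$.
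In particular, \emph{$X$ is unchanged if either knot is isotoped in $N$}.

Suppose a curve $v$ is disjoint from $x_{n-1}$ and $x_{n+1}$, and let $T\colon F_{x_{n-1}}\to F_{x_{n+1}}$ be the transport.
By \eqref{E:transport},
\begin{equation}\label{E:twist}
|v\cdot Tv|=|x_{n-1}\cdot x_{n+1}|\,(v\cdot x_n)^2 .
\end{equation}
Replacing $x_n$ by $t_v^jx_n$ replaces $T$ by $t_v^jTt_v^{-j}$.
So if $\nu=\pm1$ beforehand, the new $\nu^{\pm1}$ is conjugate to $\pm t_v^jt_{Tv}^{-j}$.

\begin{lemma}\label{T:identity}
If $\nu=\pm1$, we can make $(z_l)$ contain any given slope without changing $X$.
\end{lemma}

\begin{proof}
The path is a triangle, and deleting a vertex blows $X$ down.
The remaining steps $z_0\to z_1\to z_0$ are surgeries on a knot and on its $0$--framed meridian.
A handle slide therefore replaces $z_1$ by $z_1\pm2z_0$.
Starting the sequence at $z_1$, we can likewise replace $z_0$ by $z_0\pm2z_1$.
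These moves carry $z_0$ to every slope congruent to it modulo $2$.
The triangle contains all three congruence classes, and we can blow up again with either sign.
\end{proof}

This is the familiar symmetry of Montesinos twins \cite{Mo}.
We now give our criteria for $X$ to be standard.

\begin{proposition}\label{T:criteria}
The manifold $X$ is standard in each of the following cases.
\begin{enumerate}
\item $M\cong T^2\times I$ and its two knots are figure-eights.
\item Some $N$ is a solid torus in which both knots have winding number at most $3$.
\item $X$ is given by a quadrilateral with $H(y_0,z_l)=H(y_2,z_l)$ for some $l$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1), and by (G) in case (2), $X$ is given by solid tori with three ordinary steps and two twist steps.
Let the figure-eights have classes $cu$ and $c'w$.
By Lemma~\ref{T:rungs}(1), \ref{T:twotwists}(1) or \ref{T:identity}, we may assume that $c=0$, or that some $z_l$ meets $u$ at most once.
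The first knot then has winding number at most $c$ in one of the solid tori.
By (G), it can be blown down, or is an ordinary step, or has winding number $2$ and can be replaced by an embedded figure-eight.
The last alternative lowers $c$, so eventually one twist step disappears.
We remove the other in the same way, using Lemma~\ref{T:rungs}(1).
Only ordinary steps remain.

In case (3), the steps $y_0\to y_1\to y_2$ are surgeries on a knot and its $0$--framed meridian.
Thus $X$ is obtained by surgery on a loop from the manifold $X'$ given by the other five steps.
The handlebodies $H(y_2,z_l)$, $H(y_3,z_{l+1})$, $H(y_4,z_{l+2})$ form a $(2;0,0,1)$--trisection of $X'$.
So $X'$ is $\CP$ or $\CPb$ by \cite{MSZ}, and $X$ is its connected sum with an $S^2$--bundle over $S^2$.
\end{proof}

The next lemma modifies the first triangle.

\begin{lemma}\label{T:slide}
Let $s\subset F$ bound a disk in $C_{x_n}$.
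In the following cases we can replace $K$ by a figure-eight $K'$, keeping $x_n,\ldots,x_{n+3}$, $\nu$ and $X$.
\begin{enumerate}
\item If $s=\delta_i$, the corresponding curve of $K'$ is trivial.
\item If $s$ meets the projection of $K$ in two points, then $[K']=[K]\pm[s]$.
If these points form a triangle with the crossing, $K'$ is embedded.
If $K$ is embedded, $K'$ is obtained from $K\cup s$ by smoothing a prescribed one of the points.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to isotope the framed knot $K$ in $C_{x_n}$.
For (1), slide it across the disk.
For (2), push the lower strand at the crossing along the upper strand until it reaches $s$, and then across the disk.
The old crossing disappears and a new one appears at the second point.
The blackboard framing is preserved.
In the case of a triangle, the new crossing is a kink.
If $K$ is embedded, first move its kink next to the prescribed point.
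\end{proof}

\begin{lemma}\label{T:sink}
If $K$ meets some $x_n$ at most once, then $X$ is standard or is given by a quadrilateral.
\end{lemma}

\begin{proof}
If $K$ misses $x_n$, then $x_{n+3}=x_n$ is dual to $x_{n+2}$, and Proposition~\ref{T:criteria}(1) applies.
Otherwise one lobe is dual to $x_n$.
Let $s$ bound a neighborhood of $x_n$ and the corresponding $\delta_i$.
By Lemma~\ref{T:slide}(2), we can make $K$ embedded and dual to $x_n$.
Surgery on $K$ is then an ordinary step, so $x_n,\ldots,x_{n+3}$ is a quadrilateral.
(This is the sink move of \cite{Le}.)
\end{proof}

\section{Quadrilaterals}\label{S:quad}

\begin{proposition}\label{T:quad}
A manifold given by a quadrilateral is standard.
\end{proposition}

\begin{proof}
We call $(y_0,y_2)$ and $(y_1,y_3)$ the \emph{diagonals}.
Arcs from different diagonals have disjoint interiors.

\smallskip\noindent
\emph{Case 1: $y_0,y_2$ are dual, equal or disjoint.}
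The first two possibilities are covered by Proposition~\ref{T:criteria}(1) and (3).
In the third, $\nu$ fixes the slope $y_2$ in $F_{y_0}$.
By Lemma~\ref{T:rungs}(1) or \ref{T:identity}, we may take $z_l$ dual to it.
Then $N$ is a solid torus and both winding numbers are $1$.

\smallskip\noindent
\emph{Case 2: $y_0,y_2$ lie in a disk with three marked points, and $n=|y_0\cdot y_2|\geq2$.}
If $y_1$ or $y_3$ lies in this disk, the other diagonal is as in Case 1.
Otherwise each $y_i$ $(i=1,3)$ starts at a common endpoint of $y_0,y_2$ and leaves the disk.
(The curves $y_0,y_2$ cut a torus into $n$ parallelograms, and the marked points on the one containing the puncture are vertices.)
For $n\geq3$ there is only one possible starting point.

Now $M=(T^2\times I)\sharp L(n,1)$.
The knot $y_i$ is a connected sum $u_i\sharp v_i$ of a slope $u_i$ in $T^2$ and a curve $v_i$ dual to $y_0$ and $y_2$, which depends only on the starting point.
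By \eqref{E:transport}, transport through $y_i$ is $t_{u_i}^{\pm n}$, and the two signs agree exactly when the starting points do.

If some $z_l$ equals $u_i$, then $y_i$ is isotopic in $N$ to $v_i$, and we are reduced to Case 1.
When the starting points agree, Lemma~\ref{T:twotwists}(2) or \ref{T:identity} provides such a $z_l$.

When they differ, $n=2$.
By Lemma~\ref{T:twotwists}(1) or \ref{T:rungs}(1), we may assume that $z_l$ is dual to $u_3$.
The knots $v_1,v_3$ are isotopic in $L(2,1)$, with framings differing by one.
The knots $u_3$ and $u_3\pm z_l$ are isotopic in $V_{z_l}$, with framings differing by one in either direction.
So $y_3$ is isotopic in $N$ to $(u_3\pm z_l)\sharp v_1$, an arc with the same starting point as $y_1$.

\smallskip\noindent
\emph{Case 3: $y_0\cup y_2$ is a circle with two marked points on each side.}
By Case 1, we may assume $y_1,y_3$ lie on the same side.
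Let $v$ join the marked points on that side, and $v'$ those on the other.
We can orient so that $y_0=v+v'$, $y_2=v-v'$ and $y_3-y_1=mv+\varepsilon v'$ with $m,\varepsilon\in\Z$.
Then \eqref{E:transport} gives $\nu=t_{v'}^{\pm4\varepsilon}$.
By Lemma~\ref{T:rungs}(1) or \ref{T:identity}, we may take $z_l=v'$, and Proposition~\ref{T:criteria}(3) applies.

\smallskip
From now on neither diagonal is as in Cases 1--3.
So the two arcs of each diagonal cross, and each diagonal lies in one face of the other.
At a common point of the diagonals, each occupies a single corner of the other, since the two corners at a common endpoint of crossing arcs belong to different faces.
Hence a circle through the $\rho$ common points separates the diagonals.
Its two sides contain $6-\rho$ marked points in total.

If $\rho=1$, one side has at most two marked points, and we are in Case 2.
If $\rho=2$, each side must have two, which is Case 4 below.
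If $\rho=3$, we may write the endpoints of $y_0,\ldots,y_3$ as $\{q,a\},\{a,b\},\{q,b\},\{q,c\}$, and each side contains a marked point.
If $c$ is alone on its side, then $y_1,y_3$ cross once (Case 5); otherwise we are in Case 6.
If $\rho=4$ and the endpoints of $y_0,y_2$ alternate on the circle, they cross once (Case 5), and likewise for $y_1,y_3$.
Otherwise each side has one marked point (Case 7).

\smallskip\noindent
\emph{Case 4: $\rho=2$.}
Say $y_0,y_2$ have the same endpoints, and let $v'$ and $v$ join the marked points on the sides of $y_0$ and $y_1$.
Then $y_2=t_{v'}^ny_0$ with $n\neq0$ and $|y_0\cdot v'|=2$.
Also $y_3=t_v^my_3'$, where $y_3'$ is disjoint from $y_1$ and $|m|\geq2$.
By \eqref{E:twist}, the monodromy of $(y_0,y_1,y_2,y_3')$ is $\pm1$.
So $\nu$ has the form $\pm t_v^mt_w^{-m}$ with $|v\cdot w|=4|n|$, contradicting Lemma~\ref{T:twotwists}(2).

\smallskip\noindent
\emph{Case 5: $y_0,y_2$ have four distinct endpoints and cross once.}
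Take $y_0=e_2+e_3$ and $y_2=e_3+e_4$, the diagonals of the square $2345$, and let $v=e_2+e_4$ be the arc $61$.
We write $p/q$ for $pv+q(e_1+e_3)$ in $F_{y_0}$, and for $pv+qe_1$ in $F_{y_2}$.
The integer slopes in $F_{y_0}$ are the arcs $t_v^k(e_5)$, which are dual to $y_2$.
So $N$ is a solid torus when $z_l$ is an integer at this end, and by symmetry at the other.

The arcs $y_1,y_3$ are not sides of the square, since they cross.
Up to twists along $v$, the half turn of the square, and reflection in $y_0$, there remain two kinds of arcs.
The reflection acts by $x\mapsto1-x$ on $F_{y_0}$ and by $x\mapsto-x$ on $F_{y_2}$.
We compute with \eqref{E:transport}.
\begin{itemize}
\item The arc $e_2-2v$ misses $v$.
Its transport is $x\mapsto x-5$, and its winding number is $3$ for each integer slope.
\item The arc $(2,1,1,1)$ separates the points $1$ and $6$.
Its transport sends $\infty,1,\frac23,\frac58$ to $\frac38,\frac13,0,\infty$, a path with interior indices $3,3$.
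Its winding number is $|4k-3|$ for $k$ in $F_{y_0}$, and $|4k-1|$ for $k$ in $F_{y_2}$.
\end{itemize}

If both arcs are of the first kind, $\nu$ fixes $v$.
We may then take $z_l$ to be an integer, and Proposition~\ref{T:criteria}(2) applies.
So let $y_1=(2,1,1,1)$.
If $y_3$ is of the first kind, we get a $\nu^{\pm1}$--path with indices $(-4,3,3)$ or $(5,3,3)$.
The edge from $1$ to $0$ in $F_{y_0}$ is a rung, and at both its ends the winding numbers are at most $3$.

If $y_3$ is of the second kind, the indices are
\[
(-j,3,3,j,-3,-3)\quad\text{or}\quad(1-j,3,3,j,3,3)
\]
for some $j\in\Z$, the latter for the reflected arcs.
In the first family with $j=0$ we have $\nu=\pm1$, and we take $z_l=1$ in $F_{y_0}$.
In the second with $j=0$ or $1$, the path contracts to one with indices $(2,6,2)$.
The vertex of index $6$ is $0$ in $F_{y_2}$ or $1$ in $F_{y_0}$, respectively, and it lies on $(z_l)$ by Lemma~\ref{T:rungs}(2).
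In these three cases both winding numbers are $1$.
In all others the path is reduced, or contracts to $\pm(4,2,-4,-2)$ or $(4,3,2,3,4)$ up to order.
These contradict Lemma~\ref{T:rungs}(3).

\smallskip\noindent
\emph{Case 6: $\rho=3$, with two marked points on the side of $y_1$.}
Each of $y_0,y_2$ must go around the single marked point on their side.
By Case 5, $y_1$ and $y_3$ cross at least twice, so $y_1$ separates the other two points.
With $v$ and the slope coordinates of Case 5, we may take
\[
y_0=(0,2,1,0),\quad y_1=(2,0,2,1),\quad y_2=(0,0,1,1),\quad y_3=(1,-1,0,0)+jv,
\]
where $|j|\geq2$.
Transport through $y_1$ sends $\infty,0,\frac12,\frac25,\frac5{12}$ to $-\frac5{12},-\frac25,-\frac12,0,\infty$.
For $j=0$, transport through $y_3$ sends $\infty,1,\frac23$ to $-\frac23,-1,\infty$.
Up to the sign of $j$, we obtain the indices $(-1-j,-2,2,-2,j-1,-3)$.
After deleting the index $1$ when $|j|=2$, this contradicts Lemma~\ref{T:rungs}(3).

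\smallskip\noindent
\emph{Case 7: $\rho=4$, with one marked point on each side.}
Every arc goes around the marked point on its side, so there is one configuration:
\[
y_0=(2,1,0,0),\quad y_1=(2,0,1,2),\quad y_2=(2,2,2,1),\quad y_3=(0,1,-1,1).
\]
In the basis $e_1+e_3,e_4$ of $F_{y_0}$, the total transport is
\[
\pm\begin{pmatrix}233&-144\\-144&89\end{pmatrix}=\pm\begin{pmatrix}2&-1\\-1&1\end{pmatrix}^6 .
\]
It has a path with indices $\pm(3,3,3,3,3,3)$, contradicting Lemma~\ref{T:rungs}(3).
\end{proof}

\section{Monodromies along the first triangle}\label{S:mono}

We now consider a diagram and work in $S$.
All arcs are in minimal position with the disks under discussion.
Reversing $n$ replaces $\mu$ by $\mu^{-1}$, so we may choose the sign of $\mu$.
By Lemma~\ref{T:sink} and Proposition~\ref{T:quad}, $X$ is standard whenever $K$ meets some $x_n$ at most once.

\subsection{Dehn twists along nonseparating curves}

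\begin{proposition}\label{T:dehn}
If $K$ is embedded and nonseparating, then $X$ is standard.
\end{proposition}

\begin{proof}
Let $u\subset S$ be the arc under $K$, and $D$ a disk around it, so that $\mu$ is the half twist in $D$.
We may assume that $m_n=|x_n\cap\Pa D|\geq2$ for all $n$.

\begin{claim}
The sets $x_n\cap u$ and $x_{n+1}\cap u$ lie in disjoint subarcs of $u$, and their order alternates with $n$.
\end{claim}

Identify $u$ with $[0,1]$.
Give a point of $x_n\cap u$ the weight $2/m_n$ if it is interior and $1/m_n$ if it is an endpoint, so that the total is $1$.
For $j=0,1$, let $p_j$ be the weight of the points of $x_0$ at least as close to $j$ as every point of $x_1$.
Define $q_j$ in the same way for $x_3$ relative to $x_2$.

Use a hyperbolic metric with cusps at the marked points.
Fix a lift of $\Pa D$, and let $\ell$ be the arc at infinity on its outer side.
The lifts of $x_n$ leaving $D$ across it are rays ending on $\ell$.
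Unfolding $u$ to $\R$, with the integers over its endpoints, gives each ray a position in $\R$.
For $t\in\ell$, let $\varphi_n(t)$ be $2/m_n$ times the signed number of rays of $x_n$ between position $0$ and $t$, a ray at $0$ counting half.
If a ray ends at $t$, we allow both one-sided values.

The half twist shifts positions by $1$.
As it is right-veering, it also moves $\ell$ weakly backwards, and strictly so at the end of a ray which re-enters $D$.
Hence
\begin{equation}\label{E:shift}
\varphi_3(t)\geq\varphi_0(t)+1
\end{equation}
at generic $t$, and at the end of such a ray for any choice of values.

Suppose $j$ is not a common endpoint of $x_1$ and $x_2$.
If one of them ends at $j$, let $t$ be the end of its ray at position $j$; this ray re-enters $D$ since $m_n\geq2$.
Otherwise take a generic $t$ between the two rays of $x_1\cup x_2$ nearest to position $j$.
For suitable values, $|\varphi_0(t)-j|\leq p_j$ and $|\varphi_3(t)-j|\leq q_j$.
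So \eqref{E:shift} gives
\begin{equation}\label{E:pq}
p_j+q_j\geq1 .
\end{equation}

Now suppose $x_1$ and $x_2$ both end on $u$ at the same point, say $0$.
At the end of the ray of $x_1$ at position $0$ we can take $\varphi_0\geq-1/m_0$, so $\varphi_3\geq1-1/m_0$.
This end precedes the first ray of $x_2$ with positive position.
Hence $q_1\leq1/m_0$; if $x_2$ ends at $1$, that bound is trivial.
Symmetrically $p_1\leq1/m_0$.
By \eqref{E:pq}, $m_0=2$ and $p_1=1/2$, so $x_0$ has both endpoints on $u$.
The same argument applied to $x_0,x_1$ shows that $x_{-1}$ does too, which is absurd.

Thus \eqref{E:pq} holds for $j=0,1$.
Since $p_0+p_1\leq1$ and $q_0+q_1\leq1$, all four inequalities are equalities.
So no point of $x_0$ lies between two points of $x_1$, and no point of $x_3$ between two points of $x_2$.
Applied for all $n$, this proves the first assertion.
The equality $p_j+q_j=1$ says that $(x_2,x_3)$ has the same order as $(x_0,x_1)$.
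As $\mu$ reverses $u$, the claim follows.

\smallskip
Outside $D$, the arcs $x_n$ and $x_{n+3}$ coincide.
By the claim, $x_0,x_1,x_2$ meet $\Pa D$ in three disjoint intervals $J_0,J_1,J_2$.
A subarc of $x_n$ outside $D$ with both ends on $J_n$ encloses a marked point which the other two arcs cannot reach or enclose.
The common endpoints of consecutive arcs lie outside $D$.
They are either all equal or are three distinct points.

\smallskip\noindent
\emph{All are equal to a point $q$.}
Each $x_n$ ends at or encloses another marked point outside $D$, hence exactly one of the remaining three.
So $x_n$ runs from $q$ into a disk containing this point and the endpoint of $u$ on the side of $x_n$.
Let $v_n$ be the arc joining these two points in the disk.
Let $w_n$ be the arc outside $D$ from $q$ to the outer one, following $x_n$.
Then $v_n$ misses $v_{n\pm1}$ and $x_{n\pm1}$, is dual to $v_{n\pm2}$, and misses $w_{n\pm2}$.

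Orient so that $x_n\cdot x_{n+1}=v_n\cdot x_n=1$.
We have $x_n=w_n+\lambda_nv_n$, with $\lambda_{n+3}=\lambda_n$ and $|\lambda_n|=m_n$.
The classes $a_n=v_{n+1}-x_n$ and $b_n=v_n+x_{n+1}$ are orthogonal to $x_n$ and $x_{n+1}$.
They form a $\nu$--path $\ldots,a_n,b_n,a_{n+1},\ldots$ of length $6$, with indices
\[
(\lambda_1,-\lambda_0,\lambda_2,-\lambda_1,\lambda_0,-\lambda_2).
\]
It is reduced.
If it has six sign changes, we contradict Lemma~\ref{T:rungs}(3).
Otherwise it has two runs of three.
The two edges between the runs, and a rung at the middle of each run, then have disjoint translates.
This contradicts Lemma~\ref{T:rungs}(2).

\smallskip\noindent
\emph{They are distinct.}
Only one marked point outside $D$ is left over.
So we may assume that $m_1=m_2=2$, and that $x_1,x_2$ run in parallel from adjacent points of $J_1,J_2$ to their common endpoint.
Thus $x_1,x_2,u$ bound a triangle.
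Orient so that $x_1\cdot x_2=1$, and put $\kappa_n=x_n\cdot u=\pm2$ for $n=1,2$.

In $D$, the arcs $x_2$ and $x_4$ enclose the same marked point and cross twice.
The parallel ends let us remove one crossing, so $|x_2\cdot x_4|\leq3$.
Since $x_4=x_1+\kappa_1u$, this forces $\kappa_1=\kappa_2$.

Apply Lemma~\ref{T:slide}(2) with $s=x_1$, smoothing at the corner of the triangle.
The new monodromy still sends $x_1$ to $\pm x_4$, which forces $[K']=u+\frac{\kappa_1}2x_1$.
So $x_2\cdot K'=\pm1$.
This means that the smoothing turns the triangle into a bigon between $K'$ and $x_2$.
Removing it, we find that $K'$ meets $x_2$ once.
\end{proof}

\subsection{Twists along three nonseparating curves}

\begin{proposition}\label{T:theta}
If $\delta_1,\delta_2,\delta_3$ are nonseparating, then $X$ is standard.
\end{proposition}

We first fix terminology.
Take $\delta_1,\delta_2,\delta_3$ to be the arcs $12,34,56$, with disks $D_i$ around them and half twists $\sigma_i$.
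Then $\mu=\sigma_1^2\sigma_2^{-1}\sigma_3^2$.
There are two symmetries: exchanging $D_1$ with $D_3$, and reflecting $S$ while reversing $n$.

A component of $x_n$ outside the disks is an \emph{$ij$--strand} if it joins $D_i$ to $D_j$.
The strands of all the $x_n$ can be taken disjoint, and the $ij$--strands fill a \emph{band}.
For $\{i,j,k\}=\{1,2,3\}$, an $ii$--strand excludes $jj$--, $kk$-- and $jk$--strands.

The complement of $D_j\cup D_k$ is a four-holed sphere.
The components of $x_n$ in it which meet $D_i$ are its \emph{$i$--arcs}.
Their slopes are its \emph{$i$--slopes}, normalized so that $\sigma_i$ adds $1$.
An $i$--arc has integer slope exactly when it is a \emph{leg} (a strand continued to a marked point) or a \emph{hook} (two strands of one band joined around a marked point).
A \emph{passage} joins an $ij$--strand to an $ik$--strand across $D_i$, and has slope in $\frac12+\Z$.
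We call $x_n$ \emph{pure} at $D_i$ if it has exactly one $i$--slope, and this is an integer.

By Section~\ref{S:arcs}, the $i$--arcs of consecutive $x_n$ obey the following rules.
\begin{itemize}
\item Two non-integer slopes lie in the same unit interval, and differ by at most $\frac12$.
Two passages have equal slopes.
\item A non-integer slope is within $\frac23$ of an integer one, and within $\frac12$ if it belongs to a passage.
\item Integer slopes in one band differ by at most $1$, or by $2$ for two legs at the common endpoint.
\item Integer slopes in different bands are equal, or differ by $1$ for two legs at the common endpoint.
\item At each end of a band, its strands are weakly ordered by slope.
The orders at the two ends are opposite.
\end{itemize}

Call $x_n$ \emph{special} if it is some $\delta_i$, or has a single strand, or lies in just one of the bands $12$ and $23$ and is pure at $D_2$.
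If $x_n=\delta_i$, it misses $K$.
If it is a single $13$--strand, it meets $K$ in two points forming a triangle with the crossing.
In the remaining cases, $x_n$ lies in a disk consisting of $D_1$ or $D_3$, a band, and one point of $D_2$.
The boundary of this disk lifts to a separating curve meeting $K$ in two such points.
In both situations Lemma~\ref{T:slide}(2) makes $K$ embedded, with nonzero class modulo $2$, and Proposition~\ref{T:dehn} applies.
So \emph{we assume that no $x_n$ is special}.

\begin{lemma}\label{T:pair}
Suppose every $x_n$ meets $D_1$.
Then some pair $(x_n,x_{n+1})$ is one of the following.
\begin{itemize}
\item A \emph{rise}: both are pure at $D_1$, with slopes $s$ and $s+1$.
\item A \emph{jump}: they have legs of slopes $s$ and $s+2$ in one band, and all their other $1$--arcs lie in that band and have slope $s+1$.
\end{itemize}
Two arcs lying entirely in the same band do not form a rise.
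\end{lemma}

\begin{proof}
Two legs whose slopes differ by $2$ bound a bigon around the other marked point, and this gives a jump.
Otherwise all differences of slopes are at most $1$.
For any choice of one slope from each of $x_0,x_1,x_2$, the three differences in a period add up to $2$.
If two of the arcs had non-integer slopes, the sum would be at most $\frac23+\frac23+\frac12$.
If one has, the difference between the other two is always $1$, so they form a rise.

If all slopes are integers, sum the differences $\max x_{n+1}-\min x_n\leq1$ over a period.
This shows that at most one arc is impure, and that if one is, the other two form a rise.
If all are pure, some difference equals $1$.

Finally, consider a rise within one band.
The strands of the two arcs form separate blocks, and their common endpoint $p$ is at the other end of the band.
Each has at least two strands, and neither can hook around $p$.
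So both reach the other marked point there, necessarily by legs.
They then have two common endpoints, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{T:theta}]
\emph{Step 1: no $x_n$ lies entirely in band $12$ or in band $23$.}
Suppose $x_0$ lies in band $12$.
As it is not special, it has a hook at $D_1$ and two $2$--slopes, say $0$ and $1$.
Then $x_3$ has $2$--slopes $-1$ and $0$.

Every $x_n$ meets $D_1$.
Indeed, if $x_{\pm1}$ missed $D_1$, its $2$--arcs would be legs in band $23$, or an arc joining the points $3$ and $4$.
With a single leg it would be special.
Otherwise it ends at both points, so $x_0$ has no hook at $D_2$ and has the same endpoints.

Not all $x_n$ lie in band $12$.
Otherwise, after forgetting $D_3$, the map $\mu$ is a single half twist on a sphere with four marked points.
The $x_n$ would have non-integer slopes there, all in one unit interval, which is impossible.

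By symmetry, the pair of Lemma~\ref{T:pair} is $(x_0,x_1)$, or it is $(x_1,x_2)$ with neither member lying in band $12$.

\smallskip
(a) \emph{$(x_0,x_1)$ is a rise.}
The hook of $x_0$ forces the $1$--arcs of $x_1$ into band $12$.
These strands follow those of $x_0$ at $D_1$, so their $2$--slopes are at most $0$, hence integers.
Thus $x_1$ lies in band $12$, contradicting Lemma~\ref{T:pair}.

\smallskip
(b) \emph{$(x_0,x_1)$ is a jump}, say with $s=0$.
The strand of the leg of $x_1$ comes last at $D_1$, hence first at $D_2$.
As $x_1$ is not special, this strand belongs to a hook of $2$--slope $0$.
For the same reason, $x_1$ has a hook of $1$--slope $1$ and a positive $2$--slope.
Since $x_3$ has a hook of $1$--slope $3$, all $1$--arcs of $x_2$ lie in band $12$ with slope $2$.
Its $2$--slopes are compatible with $-1$ and with a positive slope, so they are integers.
Thus $x_2$ lies in band $12$.

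Therefore $x_1$ does not, and it has a $2$--slope in $(0,1)$.
So $x_2$ has $2$--slopes $0$ and $1$, and its only arc of slope $1$ is a leg at an endpoint of $x_3$.
Consequently its $1$--arcs are hooks, enclosing the legs of $x_1$ and $x_3$.
Its last strand at $D_1$ precedes, at $D_2$, the hook of $x_1$, so $x_2$ also has a hook of $2$--slope $0$.
Hence $x_2$ has at least four strands, and all but an extreme one have $2$--slope $0$.

The strand of the leg of $x_3$ lies in the middle of these, and so enters the outermost hook of $x_2$ at $D_2$.
If it ends there, $x_3$ is special.
Otherwise it returns inside a hook of $x_2$ at $D_1$, giving $x_3$ a second $1$--arc of slope $2$.
This contradicts the definition of a jump.

\smallskip
(c) \emph{The pair is $(x_1,x_2)$.}
Non-integer $2$--slopes of $x_1$ lie in $(0,1)$, and those of $x_2$ in $(-1,0)$.
So by symmetry $x_2$ has none, and hence has no $12$--strands.
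Normalize a hook of $x_0$ at $D_1$ to have slope $0$.
Then $x_2$ is pure of $1$--slope $2$ in band $13$, and any $1$--arc of $x_1$ in band $13$ has slope $0$.

For a rise, $x_1$ therefore has a single $1$--arc, a leg of slope $1$ in band $12$.
Its strand has $2$--slope in $(0,1)$.
A strand of $x_0$ of $2$--slope $0$ must then have $1$--slope $1$.
Compatibility with $x_{-1}$ makes it a leg at $D_1$, so there is only one such strand.
It is thus a leg at $D_2$ as well, and $x_0$ is special.

For a jump, $x_1$ and $x_2$ each have a single $1$--arc, a leg in band $13$.
Not being special, each makes a passage at $D_3$, say of slope $\frac12$, into band $23$.
Since $x_0$ and $x_3$ reach both points of $D_2$ from band $12$, each of $x_1,x_2$ then ends with a leg at $D_2$, at an endpoint of $x_0$ or $x_3$ respectively.
These legs end at different points, and we renormalize their slopes to be $1$ and $0$.
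Now $x_0$ is pure at $D_1$, and its $2$--arcs other than the shared leg have slope $1$.
So it spirals about the arc $v$ in band $12$ with $1$--slope $0$ and $2$--slope $1$.

Taking $e_2,e_4,e_6$ to have slope $0$ at both ends, we get $[K]=(2,0,1,0)$, $v=e_2+e_3$ and
\[
x_0=e_3+jv,\quad x_1=(-1,1,-2,2),\quad x_2=(-3,1,-1,2),\qquad |j|\geq2 .
\]
Here $x_{-1}=(3,1,2,2)$, so $v\cdot x_{\pm1}=0$ and $x_{-1}\cdot x_1=8$.
For $j=0$, formula \eqref{E:transport} gives $\nu=\pm1$.
By \eqref{E:twist}, $\nu$ has the form $\pm t_v^jt_w^{-j}$ with $|v\cdot w|=8$.
This contradicts Lemma~\ref{T:twotwists}(2).

\smallskip\noindent
\emph{Step 2: there are no $ii$--strands.}
Since $\mu$ lowers $2$--slopes by $1$, some $x_n$ has no non-integer $2$--slope.
If there were $22$--strands, this arc would lie in band $12$ or $23$, contrary to Step 1.

If there are $11$--strands, every $x_n$ meets $D_1$ and there are no $23$--strands.
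Both members of the pair of Lemma~\ref{T:pair} lie in single bands, hence in band $13$.
So they form a jump, and both have slope $s+1$.
The $1$--slopes of the third arc are compatible with $s+1$ and $s+3$, so they are integers.
Then no arc has $11$--strands after all.
The case of $33$--strands is symmetric.

\smallskip\noindent
\emph{Step 3: exactly one of $x_0,x_1,x_2$ has $13$--strands.}
By Steps 1 and 2, each $x_n$ meets $D_1$ and $D_3$, and one without $13$--strands makes a passage at $D_2$.
So at least one has $13$--strands.
Note that from a $13$--strand of $x_n$ to one of $x_{n+1}$, the $1$--slope and the $3$--slope cannot both increase.

Suppose all three have $13$--strands.
Let $f_n$ be the last one of $x_n$ at $D_1$.
At each end, the differences of their slopes add up to $2$, so some difference equals $2$.
By symmetry it occurs at $D_1$, between $f_0$ and $f_1$.
As $f_0$ is last, it is the only $13$--strand of $x_0$, and so it makes a passage at $D_3$.
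The differences of $3$--slopes from $f_0$ to $f_1$ and from $f_2$ to $f_3$ are then at most $0$ and $\frac12$.
So the remaining one is $2$.
Thus $f_1$ is a leg at both ends, and $x_1$ is special.

Suppose only $x_1$ has none.
If $s$ is a $1$--slope of $x_1$, the $13$--strands of $x_2$ have $1$--slope at most $s+1$, and those of $x_3$ at least $s+1$.
Equality for a pair of them makes them legs at a common endpoint.
The same holds at $D_3$.
So equality holds at exactly one end, the same for all pairs, and $x_2,x_3$ each have one $13$--strand.
At the other end both make passages.
Their slopes are then equal there too, a contradiction.

\smallskip\noindent
\emph{Step 4: the remaining family.}
Let $x_2$ be the arc with $13$--strands.
The passages of $x_0,x_1$ at $D_2$ have a common slope, say $\frac12$, and then all $2$--slopes of $x_2$ are $0$.
Comparing a $13$--strand of $x_2$ with $x_1$ and $x_3$, we see that every $1$--slope of $x_1$ is at least every $1$--slope of $x_0$.
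Equality occurs only between legs at an endpoint shared with $x_2$.
The same holds at $D_3$.

If both comparisons were strict, $x_1$ would precede $x_0$ at $D_2$ in both bands, and their passages would cross.
So we may assume that equality occurs at $D_1$.
All three arcs then end at the point $1$, and $x_2$ has one $13$--strand.
It makes a passage at $D_3$, say of slope $\frac32$.
This forces $x_0$ and $x_1$ to be pure at $D_3$, of slopes $0$ and $1$.

At $D_2$, the strands of $x_1$ precede those of $x_0$ in band $23$.
So $x_1$ has $2$--slopes in $\{0,\frac12\}$, and $x_3$ in $\{-\frac12,0\}$.
Following the passages, the corresponding $12$--strands of $x_1$ precede those of $x_0$ at $D_1$.
By the comparison of $1$--slopes, these strands must be the two legs.
So $x_0$ and $x_1$ have one $12$--strand each.

Consider the $23$--strand of $x_2$ coming from its passage.
At $D_2$ it precedes the strands of $x_1$ and follows those of $x_3$.
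If $x_1$ has an arc of $2$--slope $0$, this strand is the first strand of a hook; if $x_3$ has one, it is the second.
By symmetry, assume $x_3$ has none, so that it has just two strands.

Normalize the leg of $x_2$ to have $1$--slope $0$.
Let $v=e_4+e_5$ and $v'=e_4+2e_5$ be the arcs in band $23$ with $2$--slope $0$ and $3$--slopes $1$ and $2$.
The arc $v$ misses $x_3$, and a power of $t_v$ turns $x_1$ into an arc with two strands.
After this twist $x_1$ and $x_3$ cross once, and $x_2$ lies in a face whose only interior marked point is $4$.
This determines $x_2$.
Hence, for some $j$,
\[
x_1=e_2-v'-jv,\qquad x_2=e_2+v'+(j+1)v,\qquad x_3=e_2-v,
\]
and the arc $e_2$ is disjoint from all three.

We have $K\cdot x_3=0$, so $x_0=x_3$ in homology.
Also $x_1\cdot x_2=x_2\cdot x_3=x_3\cdot x_1=1$ and $x_1+x_2+x_3=3e_2$.
By \eqref{E:transport}, $\nu$ is a product of $t_{e_2}^{\pm9}$ and $t_K^{\pm1}$, where $K\cdot e_2=1$.
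So the translates of $e_2$ form a $\nu$--path with index $\pm7$ or $\pm11$.
By Lemma~\ref{T:rungs}(2), some $z_l$ equals $e_2$.

The curves $x_1,x_3$ are dual in the torus $F_{e_2}$.
Therefore $N=V_{e_2}\cup C_{x_1}\cup C_{x_3}$ is a solid torus with meridian $e_2$.
The knots $x_2$ and $K$ have winding numbers $0$ and $1$ in it, and Proposition~\ref{T:criteria}(2) applies.
\end{proof}

\subsection{The remaining monodromies}

We need one more lemma to prove Theorem~\ref{T:main}.

\begin{lemma}\label{T:bigtwist}
Suppose $\mu$ twists $\theta$ times along a curve $\gamma\subset S$, where $\theta\in\Z$ and $|\theta|\geq2$, and is the identity on the two pieces adjacent to $\gamma$.
Suppose every $x_n$ crosses $\gamma$.
Then $|\theta|\leq3$, and any three crossings, one from each of $x_0,x_1,x_2$, continue in parallel on at least one side of $\gamma$.
If both pieces are marked disks, every $x_n$ crosses $\gamma$ once.
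\end{lemma}

\begin{proof}
In each piece, collect parallel arcs into bands.
Lift the annulus around $\gamma$ to a strip, and record for each crossing the positions in $\R$ of its bands on the two sides.
Since consecutive arcs do not cross, we can choose lifts whose successive differences of position lie in $[0,1]$ on both sides.
Over a period, the differences add up to two integers in $[0,3]$ which differ by $\theta$.
So $|\theta|\leq3$, and one sum is $0$ or $3$.
On that side all three bands coincide.

In a marked disk, an arc with two crossings has two non-parallel ones.
So if both pieces are disks and $x_0$ crosses $\gamma$ twice, all crossings of $x_1$ and $x_2$ are parallel on both sides.
Then $x_1$ and $x_2$ have the same endpoints, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Take a diagram of $X$.
Suppose first that $[K]\neq0$ modulo $2$, that is, $\delta_2$ is nonseparating.
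If $\delta_1$ and $\delta_3$ are nonseparating, apply Proposition~\ref{T:theta}.
If one is trivial, apply Proposition~\ref{T:dehn}.
Otherwise $\mu=(t_ut_s^2)^{\pm1}$, where $s$ is a separating lobe.
This twists four times along $\bar s$, so some $x_n$ misses $s$ by Lemma~\ref{T:bigtwist}.
Lemma~\ref{T:slide}(1) makes the lobe trivial, and Proposition~\ref{T:dehn} applies again.

Now suppose $[K]=0$ modulo $2$.
It suffices to find an $x_n$ meeting $K$ at most twice.
Indeed, we then apply either Lemma~\ref{T:sink}, or Lemma~\ref{T:slide}(2) with $s=x_n$, which makes $[K]$ nonzero modulo $2$.
Up to inversion, $\mu$ is $1$, $t_s$, $t_s^4$, $t_u^4$ or $t_u^4t_s^{-1}$, where $s$ is separating and $u$ is not.
In the first case $K$ lies in a disk.
In the next three, Lemma~\ref{T:bigtwist} provides $x_n$ at once.

Let $\mu=t_u^4t_s^{-1}$, and let $D$ be a disk around the arc $u$ inside $\bar s$.
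If some $x_n$ misses $s$, Lemma~\ref{T:slide}(1) reduces $\mu$ to $t_u^4$.
So assume all cross $\bar s$.
An arc which crosses $\bar s$ once and $\Pa D$ at most once meets $K$ twice, and we look for one.
If $x_n$ misses $D$, then $x_{n+3}=t_s^{-1}x_n$, and Lemma~\ref{T:bigtwist} for $t_s^{-1}$ shows that $x_n$ crosses $\bar s$ once.
So assume all cross $\Pa D$.

The side of $\bar s$ containing $D$ is a four-holed sphere.
There $\mu$ adds $4$ to the slopes of the arcs meeting $D$.
Such slopes for consecutive $x_n$ differ by at most $1$, except that two legs at a common endpoint may differ by $2$.
Suppose $x_1$ and $x_2$ both cross $\Pa D$ at least twice.
Choose arcs of $x_1$ and $x_2$ which are not legs at the endpoints shared with $x_0$ and $x_3$, respectively.
Every such choice must give legs at the common endpoint of $x_1$ and $x_2$.
Then both arcs have both endpoints in $D$, which is impossible.

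So two of the three arcs, say $x_1$ and $x_2$, cross $\Pa D$ once.
If both crossed $\bar s$ at least twice, each would have two non-parallel crossings on either side of $\bar s$.
Given a crossing of $x_0$, we could choose one of $x_1$ not parallel to it on one side, and one of $x_2$ not parallel to it on the other.
This contradicts Lemma~\ref{T:bigtwist}.
Hence one of them crosses $\bar s$ once, and the proof is complete.
\end{proof}

\end{document}
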